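\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RD}{\mathbb{R}^D}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ccinf}{C^\infty_c}
\newcommand{\cfields}{\mathcal{X}_c}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\renewcommand{\qedsymbol}{QED.}

\title[A short proof of Green's formula on Wasserstein space]{Regular 1-forms on Wasserstein space and a short proof of Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be the quadratic Wasserstein space over $\RD$. Gangbo, Kim and Pacini established a Green formula for regular pseudo 1-forms on annuli in $\M$, and deduced that closed regular forms are exact. We give a short and elementary proof of both results. The main observation is that the vector field representing a regular form does not depend on the measure; in fact it is affine. Green's formula then follows by integrating a pointwise identity on $\RD$. The argument extends to a weaker notion of regularity, which allows fields that are not affine.
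\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Since the work of Otto \cite{otto} it has been customary to treat the Wasserstein space $\M$ as though it were a Riemannian manifold. Ambrosio, Gigli and Savar\'e \cite{ags} made this picture rigorous for curves and their velocities, with no smoothness assumption on the measures. Motivated by the Hamiltonian systems of \cite{ag}, Gangbo, Kim and Pacini \cite{gkp} built the dual calculus of differential forms. Their main result, \cite{gkp} Theorem 5.32, is Green's formula for a \textit{regular pseudo 1-form} on an \textit{annulus}, the surface swept out by the dilations of an absolutely continuous curve. Its main application, \cite{gkp} Corollary 5.34, is that closed regular forms are exact.

The proof in \cite{gkp}, which is the only one we know of, works directly on $\M$. It establishes a continuity property of regular forms under weak convergence, and combines it with mollifications in space and time to integrate forms along curves. It then differentiates the form in both directions along the annulus, using the infinitesimal behaviour of optimal plans (\cite{ags} Proposition 8.4.6). Exactness requires a further limit, in which the inner boundary shrinks to a point, and an expansion along geodesics.

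The purpose of this paper is to replace these steps by an observation about finitely many particles. A pseudo 1-form is a family of vector fields $\bar A_\mu\in L^2(\mu)$. When $\mu$ consists of $n$ particles, regularity says that the value of $\bar A_\mu$ at one particle has zero derivative with respect to the positions of the others. We may therefore move all the other particles on top of that one without changing the value. By density it follows that $\bar A_\mu$ is one fixed vector field $a$ for every $\mu$, and a further test shows that $a$ is affine (Proposition \ref{p:structure}). Green's formula (Theorem \ref{t:green}) is then the identity behind the classical Poincar\'e lemma, integrated against the velocity of the curve. The primitive of a closed form is explicit (Corollary \ref{c:exact}).

This yields slightly more than is stated in \cite{gkp}. The curve need not have bounded speed, and a closed regular pseudo 1-form turns out to be a genuine 1-form, a point left open in \cite{gkp} Section 5.6. It also shows that the definition of regularity is narrower than intended: contrary to \cite{gkp} Example 5.6, a nonzero compactly supported vector field does not define a regular form. Our method does not depend on this defect. We show separately that it works under a weaker condition, which those forms do satisfy.

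Several ingredients come from earlier work. The Jacobian of a regular form on configurations of particles is computed in \cite{gkp} Proposition 5.36, as an illustration placed after the main theorem. We reprove that formula; our contribution is to integrate it and to base the proof on the result. The test showing that $a$ is affine is the classical argument that a superposition operator on $L^2$ is Fr\'echet differentiable only if it is affine, cf. \cite{az}. Related obstructions to second-order differentiability of functions of measures appear in \cite{blpr} Section 2 and in \cite{gm}, which also makes systematic use of restriction to finitely many particles. For other approaches to differential calculus on Wasserstein spaces, based on smooth densities and on cylinder functions, see \cite{lott} and \cite{dsp}.

The paper is organized as follows. Section \ref{s:calculus} recalls the definitions and proves a standard lemma on linear functions. Section \ref{s:regular} determines the regular forms, and Section \ref{s:green} proves Green's formula and exactness. Section \ref{s:weak}, which is not needed for the theorem of \cite{gkp}, treats the weaker condition. From \cite{gkp} we use only definitions; statement numbers refer to its arXiv version.

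\section{Curves, functions and forms on $\M$}\label{s:calculus}

This section fixes the setting, which is that of \cite{ags} and \cite{gkp}. Integrals with no indicated domain are over $\RD$ or $\RD\times\RD$. For a vector field $X$ we write $\nabla X$ for the Jacobian matrix, so that $\nabla X\,h$ is the derivative of $X$ in the direction $h$.

\subsection{Tangent spaces and velocities}\label{ss:curves}

The space $\M$ consists of the Borel probability measures on $\RD$ with finite second moment. Its metric is given by
$$W_2^2(\mu,\nu):=\min_\gamma\int|y-x|^2\,d\gamma(x,y),$$
where $\gamma$ ranges over the \textit{plans} with marginals $\mu$ and $\nu$. The set of minimizers is $\Gamma_o(\mu,\nu)$. For $\x=(x_1,\dots,x_n)\in(\RD)^n$, repetitions being allowed, we call $\mu_\x:=\frac1n\sum_i\delta_{x_i}$ an \textit{empirical measure}. These are the finitely supported probability measures with rational weights, and they are dense in $\M$.

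We write $L^2(\mu)$ for the space of square integrable vector fields, $\|\cdot\|_\mu$ for its norm, and $\cfields$ for the space of smooth vector fields with compact support. The \textit{tangent space} $T_\mu\M$ is the closure of $\nabla\ccinf$ in $L^2(\mu)$, and $\pi_\mu$ is the orthogonal projection onto it.

A curve $\sigma:[0,T]\to\M$ belongs to $AC_2(0,T;\M)$ if there is $\beta\in L^2(0,T)$ with $W_2(\sigma_s,\sigma_t)\leq\int_s^t\beta$ whenever $s<t$. By a \textit{velocity} for $\sigma$ we mean a Borel field $v$ such that $\int_0^T\|v_t\|^2_{\sigma_t}dt<\infty$ and
\begin{equation}\label{e:continuity}
\int_0^T\!\!\int\bigl(\partial_t\phi+\langle\nabla\phi,v_t\rangle\bigr)\,d\sigma_t\,dt=0\qquad\mbox{for all }\phi\in\ccinf((0,T)\times\RD).
\end{equation}
Every such curve has an essentially unique velocity with $v_t\in T_{\sigma_t}\M$ for almost every $t$, and this is its \textit{velocity of minimal norm}, cf. \cite{ags} Theorem 8.3.1 and Proposition 8.4.5. We need this fact only to state Green's formula.

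\subsection{Differential forms}\label{ss:forms}

\begin{definition}\label{d:function}
A function $F:\M\to\R$ is \textit{differentiable} if for each $\mu$ there is $\xi\in L^2(\mu)$ such that
$$F(\nu)=F(\mu)+\int\langle\xi(x),y-x\rangle\,d\gamma+o(W_2(\mu,\nu))$$
as $\nu\to\mu$, uniformly in $\gamma\in\Gamma_o(\mu,\nu)$. Its \textit{gradient} is $\nabla_\mu F:=\pi_\mu(\xi)$, and we write $XF=dF(X):=\int\langle\nabla_\mu F,X\rangle\,d\mu$.
\end{definition}

The gradient does not depend on the choice of $\xi$, as one sees by using the plans induced by $Id+t\nabla\varphi$, $\varphi\in\ccinf$, which are optimal for small $t$.

\begin{definition}\label{d:form}
A \textit{pseudo 1-form} $\bar\Lambda$ assigns to each $\mu\in\M$ a functional $\bar\Lambda_\mu=\int\langle\bar A_\mu,\cdot\rangle\,d\mu$ on $L^2(\mu)$, with $\bar A_\mu\in L^2(\mu)$. Its restriction to the tangent spaces is a \textit{1-form} $\Lambda$. We call $\bar\Lambda$ \textit{differentiable} if the function $\mu\mapsto\bar\Lambda_\mu(Y)$ is differentiable for every $Y\in\cfields$ and if, at each $\mu$, the expression
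$$d\bar\Lambda(X,Y):=X\bar\Lambda(Y)-Y\bar\Lambda(X)-\bar\Lambda(\nabla Y\,X-\nabla X\,Y)$$
is bounded by a multiple of $\|X\|_\mu\|Y\|_\mu$ for $X,Y\in\nabla\ccinf$. Its continuous extension to $T_\mu\M\times T_\mu\M$ is the \textit{exterior derivative} $d\bar\Lambda_\mu$. The form is \textit{closed} if $d\bar\Lambda_\mu=0$ for all $\mu$.
\end{definition}

\subsection{Linear functions}\label{ss:linear}

We will need to differentiate only one kind of function on $\M$.

\begin{lemma}\label{l:linear}
Let $f\in C^\infty(\RD)$ have bounded second derivatives, and set $F(\mu):=\int f\,d\mu$. Then:

(i) $\nabla f\in T_\mu\M$ for every $\mu\in\M$.

(ii) $F$ is differentiable and $\nabla_\mu F=\nabla f$.

(iii) If $v$ is a velocity for $\sigma\in AC_2(0,T;\M)$ then
$$F(\sigma_T)-F(\sigma_0)=\int_0^T\!\!\int\langle\nabla f,v_t\rangle\,d\sigma_t\,dt.$$
\end{lemma}

\begin{proof}
Choose $\chi\in\ccinf$ equal to $1$ near the origin and set $f_k(x):=\chi(x/k)f(x)$. Then $f_k\in\ccinf$ and, with $C$ independent of $k$,
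\begin{equation}\label{e:approx}
\begin{gathered}
f_k\to f,\quad\nabla f_k\to\nabla f\quad\mbox{at every point},\\
|f_k(x)|\leq C(1+|x|^2),\qquad|\nabla f_k(x)|\leq C(1+|x|).
\end{gathered}
\end{equation}
Dominated convergence gives (i). For (ii), integrate the Taylor estimate $|f(y)-f(x)-\langle\nabla f(x),y-x\rangle|\leq C|y-x|^2$ against an optimal plan and use (i).

Taking $\phi=\zeta(t)f_k(x)$ in Equation \ref{e:continuity} shows that the continuous function $t\mapsto\int f_k\,d\sigma_t$ has weak derivative $\int\langle\nabla f_k,v_t\rangle\,d\sigma_t$. This proves (iii) for $f_k$. The second moments of $\sigma_t$ are bounded, so $(1+|x|)|v_t(x)|$ is integrable with respect to $d\sigma_t\,dt$, and we may let $k\to\infty$.
\end{proof}

\section{The structure of regular pseudo 1-forms}\label{s:regular}

In this section we find all regular forms and compute their exterior derivatives. The following is \cite{gkp} Definition 5.4.

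\begin{definition}\label{d:regular}
A pseudo 1-form $\bar\Lambda$ is \textit{regular} if there is a constant $c>0$ with the following property. For each $\mu\in\M$ there are a matrix field $B_\mu\in L^\infty(\mu)$ with $\|B_\mu\|_\mu\leq c$ and a continuous function $O_\mu$ with $O_\mu(0)=0$ such that, for all $\nu\in\M$ and $\gamma\in\Gamma_o(\mu,\nu)$, the remainder
$$R(x,y):=\bar A_\nu(y)-\bar A_\mu(x)-B_\mu(x)(y-x)$$
satisfies $\int|R|^2\,d\gamma\leq W_2^2(\mu,\nu)\min\{O_\mu(W_2(\mu,\nu)),c\}^2$.
\end{definition}

The constant $c$ plays no role in the proof below. We use only that, for each fixed $\mu$, the field $B_\mu$ is essentially bounded and
\begin{equation}\label{e:regular}
\|R\|_{L^2(\gamma)}=o(W_2(\mu,\nu))\qquad\mbox{as }\nu\to\mu.
\end{equation}

\begin{prop}\label{p:structure}
A pseudo 1-form $\bar\Lambda$ is regular if and only if there is an affine map $a:\RD\to\RD$ such that $\bar A_\mu=a$ in $L^2(\mu)$ for every $\mu\in\M$.
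\end{prop}

\begin{proof}
If such a map exists then $B_\mu:=\nabla a$ gives $R=0$. Conversely, let $\bar\Lambda$ be regular. An element of $L^2(\mu)$ has a well-defined value at each atom of $\mu$, so we can set
$$a(x):=\bar A_{\delta_x}(x).$$

\textit{Step 1: $\bar A_\mu=a$ for empirical $\mu$.} Fix $n$ and define $A_i(\x):=\bar A_{\mu_\x}(x_i)$ on the whole of $(\RD)^n$. Fix $\x$, possibly with repeated entries. If $\y$ is close enough to $\x$ then, for every $j$, the point of $\{x_1,\dots,x_n\}$ nearest to $y_j$ is $x_j$. Every plan between $\mu_\x$ and $\mu_\y$ then costs at least $\frac1n\sum_j|y_j-x_j|^2$, so the plan $\frac1n\sum_j\delta_{(x_j,y_j)}$ is optimal. For this plan Equation \ref{e:regular} gives
\begin{equation}\label{e:particles}
A_i(\y)=A_i(\x)+B_{\mu_\x}(x_i)(y_i-x_i)+o(|\y-\x|).
\end{equation}
Thus $A_i$ is differentiable at every point of $(\RD)^n$, and its derivative vanishes in every direction which leaves the $i$-th entry fixed. In particular $A_i$ is constant on the segment from $\x$ to $(x_i,\dots,x_i)$. The empirical measure of the latter configuration is $\delta_{x_i}$, so $\bar A_{\mu_\x}(x_i)=a(x_i)$.

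\textit{Step 2: $a$ is affine.} Fix $z\neq0$ and set $B:=B_{\delta_0}(0)$. Take $\mu=\delta_0$ and the empirical measure $\nu=(1-\frac1n)\delta_0+\frac1n\delta_z$. The only plan is $\gamma=\delta_0\otimes\nu$, and Step 1 gives
$$W_2(\mu,\nu)=\frac{|z|}{\sqrt n},\qquad\|R\|_{L^2(\gamma)}=\frac{|a(z)-a(0)-Bz|}{\sqrt n}.$$
Letting $n\to\infty$ in Equation \ref{e:regular} we obtain $a(z)=a(0)+Bz$.

\textit{Step 3: $\bar A_\mu=a$ for all $\mu$.} Let $\nu$ be empirical and $\gamma\in\Gamma_o(\mu,\nu)$. By Step 1, for $\gamma$-almost every $(x,y)$,
$$a(x)-\bar A_\mu(x)=R(x,y)+B_\mu(x)(y-x)-\bigl(a(y)-a(x)\bigr).$$
Hence
$$\int|a-\bar A_\mu|\,d\mu\leq\int|R|\,d\gamma+\bigl(\|B_\mu\|_{L^\infty(\mu)}+\operatorname{Lip}a\bigr)W_2(\mu,\nu).$$
The right hand side tends to zero as $\nu\to\mu$ through empirical measures.
\end{proof}

For a regular form we now set $K:=\nabla a-\nabla a^T$. This matrix is constant, but we will display its argument so that the same formulae can be used in Section \ref{s:weak}.

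\begin{corollary}\label{c:differential}
A regular pseudo 1-form $\bar\Lambda$ is differentiable, and
\begin{equation}\label{e:differential}
d\bar\Lambda_\mu(X,Y)=\int\langle K(x)X(x),Y(x)\rangle\,d\mu(x)\qquad\mbox{for }X,Y\in T_\mu\M.
\end{equation}
\end{corollary}

\begin{proof}
For $Y\in\cfields$ the function $\bar\Lambda_\mu(Y)=\int\langle a,Y\rangle\,d\mu$ is differentiable by Lemma \ref{l:linear} (ii), and for $X\in\cfields$
$$X\bar\Lambda(Y)=\int\bigl(\langle\nabla a\,X,Y\rangle+\langle a,\nabla Y\,X\rangle\bigr)\,d\mu.$$
When we insert this into Definition \ref{d:form}, the terms containing $\nabla X$ and $\nabla Y$ cancel and leave the right hand side of Equation \ref{e:differential}. Since $K$ is bounded, this expression is continuous on $L^2(\mu)\times L^2(\mu)$.
\end{proof}

\begin{remark}
In \cite{gkp} the exterior derivative is expressed using $B_\mu-B_\mu^T$ in place of $K$. The two agree: translations induce optimal plans, and applying Equation \ref{e:regular} to them gives $B_\mu=\nabla a$ $\mu$-almost everywhere.
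\end{remark}

\section{Green's formula for annuli}\label{s:green}

Throughout this section $\bar\Lambda$ is a regular pseudo 1-form, and $a$, $K$ are as above. We begin with the homotopy identity from the usual proof of the Poincar\'e lemma on $\RD$.

\begin{lemma}\label{l:homotopy}
For $r\in[0,1)$ set $p_r(x):=\int_r^1\langle a(sx),x\rangle\,ds$. Then Lemma \ref{l:linear} applies to $p_r$, and
\begin{equation}\label{e:homotopy}
\int_r^1sK(sx)x\,ds=a(x)-r\,a(rx)-\nabla p_r(x)\qquad\mbox{for all }x\in\RD.
\end{equation}
\end{lemma}

\begin{proof}
The function $p_r$ is a polynomial of degree at most two. Integrating the derivative of $s\mapsto s\,a(sx)$, and differentiating $p_r$ under the integral sign, we find
\begin{align*}
a(x)-r\,a(rx)&=\int_r^1\bigl(a(sx)+s\nabla a(sx)\,x\bigr)\,ds,\\
\nabla p_r(x)&=\int_r^1\bigl(a(sx)+s\nabla a(sx)^Tx\bigr)\,ds.
\end{align*}
Subtract the second line from the first.
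\end{proof}

Let $\sigma\in AC_2(0,T;\M)$ have velocity of minimal norm $v$, let $0<r<1$, and write $D_s(x):=sx$. The \textit{annulus} over $\sigma$ is the surface
$$S(s,t):=D_{s\#}\sigma_t,\qquad(s,t)\in[r,1]\times[0,T].$$
By a change of variables, the curves $S(s,\cdot)$ and $S(\cdot,t)$ have the velocities
$$v_t^s(x):=s\,v_t(x/s),\qquad w_t^s(x):=x/s.$$
Both lie in $T_{S(s,t)}\M$, the first for almost every $t$, so they are the velocities of minimal norm. For $w_t^s=\nabla(|x|^2/2s)$ this is Lemma \ref{l:linear} (i). For $v_t^s$, note that if $\nabla\varphi_k\to v_t$ in $L^2(\sigma_t)$ then the gradients of $s^2\varphi_k(\cdot/s)$ converge to $v_t^s$ in $L^2(S(s,t))$.

Set $V(s,t):=\bar\Lambda_{S(s,t)}(v_t^s)$ and $W(s,t):=\bar\Lambda_{S(s,t)}(w_t^s)$. We orient $S$ by $ds\wedge dt$, so that $\partial S$ consists of $S(1,\cdot)$, $S(\cdot,0)$ counted positively and $S(r,\cdot)$, $S(\cdot,T)$ counted negatively. Explicitly,
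\begin{align*}
\int_Sd\bar\Lambda&:=\int_0^T\!\!\int_r^1d\bar\Lambda_{S(s,t)}(w_t^s,v_t^s)\,ds\,dt,\\
\int_{\partial S}\bar\Lambda&:=\int_0^T\bigl(V(1,t)-V(r,t)\bigr)\,dt-\int_r^1\bigl(W(s,T)-W(s,0)\bigr)\,ds.
\end{align*}
The computation displayed in the proof of \cite{gkp} Theorem 5.32 uses the opposite orientation, which changes the sign of both expressions.

\begin{theorem}[Green's formula on the annulus]\label{t:green}
Let $\bar\Lambda$ be a regular pseudo 1-form, let $\sigma\in AC_2(0,T;\M)$ and let $0<r<1$. Then the integrals above exist, and
$$\int_Sd\bar\Lambda=\int_{\partial S}\bar\Lambda.$$
\end{theorem}

\begin{proof}
We have $v_t^s(sx)=s\,v_t(x)$ and $w_t^s(sx)=x$. Proposition \ref{p:structure} and Corollary \ref{c:differential} therefore give
\begin{gather*}
V(s,t)=\int\langle s\,a(sx),v_t(x)\rangle\,d\sigma_t,\qquad W(s,t)=\int\langle a(sx),x\rangle\,d\sigma_t,\\
d\bar\Lambda_{S(s,t)}(w_t^s,v_t^s)=\int\langle sK(sx)x,v_t(x)\rangle\,d\sigma_t.
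\end{gather*}
The integrands are Borel in $(s,t,x)$ and are bounded by $C(1+|x|)|v_t(x)|$ or by $C(1+|x|^2)$. Thus all the integrals exist and Fubini's theorem applies. Take the inner product of Equation \ref{e:homotopy} with $v_t(x)$ and integrate with respect to $d\sigma_t\,dt$. This yields
$$\int_Sd\bar\Lambda=\int_0^T\bigl(V(1,t)-V(r,t)\bigr)\,dt-\int_0^T\!\!\int\langle\nabla p_r,v_t\rangle\,d\sigma_t\,dt.$$
By Lemma \ref{l:linear} (iii) the last double integral equals
\[
\int p_r\,d\sigma_T-\int p_r\,d\sigma_0=\int_r^1\bigl(W(s,T)-W(s,0)\bigr)\,ds.\qedhere
\]
\end{proof}

The next statement contains \cite{gkp} Corollaries 5.33 and 5.34.

\begin{corollary}\label{c:exact}
Let $\bar\Lambda$ be a closed regular pseudo 1-form. Then $F(\mu):=\int p_0\,d\mu$ is differentiable and $\nabla_\mu F=\bar A_\mu$ for all $\mu$. In particular $\bar A_\mu\in T_\mu\M$ and $\Lambda=dF$. Moreover, for every $\sigma\in AC_2(0,T;\M)$ and every velocity $v$ for $\sigma$,
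$$\int_0^T\bar\Lambda_{\sigma_t}(v_t)\,dt=F(\sigma_T)-F(\sigma_0),$$
so the integral of $\bar\Lambda$ along a closed curve vanishes.
\end{corollary}

\begin{proof}
Since $T_{\delta_x}\M=\RD$, Equation \ref{e:differential} at $\mu=\delta_x$ gives $K(x)=0$ for every $x$. Equation \ref{e:homotopy} with $r=0$ then reads $a=\nabla p_0$. All the claims follow from Lemma \ref{l:linear} with $f=p_0$.
\end{proof}

\section{A weaker notion of regularity}\label{s:weak}

The \textit{linear} pseudo 1-forms of \cite{gkp} are those given by a fixed field $a\in\cfields$. By Proposition \ref{p:structure} they are regular only if $a=0$. Indeed, Taylor's formula bounds $\int|R|^2d\gamma$ only by a multiple of $\int|y-x|^4d\gamma$, which need not be $o(W_2^2)$. In this section we enlarge the class of regular forms so that it contains the linear ones, and check that our proof still applies.

\subsection{Green's formula for weakly regular forms}

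\begin{definition}\label{d:weak}
A pseudo 1-form is \textit{weakly regular} if there are matrix fields $B_\mu\in L^\infty(\mu)$ such that $\sup_x|B_{\delta_x}(x)|<\infty$ and, for each $\mu$,
$$\int|R|\,d\gamma=o(W_2(\mu,\nu))$$
as $\nu\to\mu$, uniformly in $\gamma\in\Gamma_o(\mu,\nu)$.
\end{definition}

Regular forms are weakly regular by H\"older's inequality. Linear forms are weakly regular because $B_\mu:=\nabla a$ gives $|R|\leq C|y-x|^2$. The only new ingredient we need is a version of Lemma \ref{l:linear} with less smoothness.

\begin{lemma}\label{l:rough}
The conclusions of Lemma \ref{l:linear} hold for every everywhere differentiable $f:\RD\to\R$ such that $|\nabla f(x)|\leq C(1+|x|)$.
\end{lemma}

\begin{proof}
Choose $\eta\in\ccinf$ with integral $1$ and set $g_k(x):=\int f(x-z/k)\eta(z)\,dz$. At every point $x$,
\begin{align*}
\nabla g_k(x)&=\int k\bigl(f(x-z/k)-f(x)\bigr)\nabla\eta(z)\,dz\\
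&\longrightarrow-\int\langle\nabla f(x),z\rangle\nabla\eta(z)\,dz=\nabla f(x).
\end{align*}
The first line also bounds $|\nabla g_k(x)|$ by a fixed multiple of $1+|x|$. Thus $f_k:=\chi(\cdot/k)g_k$ satisfies Equation \ref{e:approx}, and (i) and (iii) follow as before.

For (ii), set $\rho(x,h):=|f(x+h)-f(x)-\langle\nabla f(x),h\rangle|$. By the mean value theorem $\rho(x,h)\leq2C(1+|x|+|h|)|h|$. For $m>2C$ let
$$\omega_m(x):=\sup_{h\neq0}\Bigl(\frac{\rho(x,h)}{|h|}-m|h|\Bigr)^+.$$
This function is Borel, since $h$ may be taken rational, and it is at most $2C(1+|x|)$. Only those $h$ with $|h|\leq2C(1+|x|)/(m-2C)$ contribute to the supremum, so differentiability at $x$ gives $\omega_m(x)\to0$ as $m\to\infty$. Hence $\|\omega_m\|_\mu\to0$. For $\gamma\in\Gamma_o(\mu,\nu)$,
$$\int\rho(x,y-x)\,d\gamma\leq\|\omega_m\|_\mu W_2(\mu,\nu)+m\,W_2^2(\mu,\nu).$$
Divide by $W_2(\mu,\nu)$, let $\nu\to\mu$, and then let $m\to\infty$.
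\end{proof}

\begin{theorem}\label{t:weak}
Let $\bar\Lambda$ be weakly regular. Then there is an everywhere differentiable vector field $a$ with bounded derivative such that $\bar A_\mu=a$ in $L^2(\mu)$ for all $\mu$. The conclusions of Corollary \ref{c:differential} and Theorem \ref{t:green} hold for $\bar\Lambda$, and so do those of Corollary \ref{c:exact} if $\bar\Lambda$ is closed.
\end{theorem}

\begin{proof}
For fixed $n$, Definition \ref{d:weak} still implies Equation \ref{e:particles}, so Step 1 in the proof of Proposition \ref{p:structure} is unchanged. The case $n=1$ shows that $a$ is differentiable with $\nabla a(x)=B_{\delta_x}(x)$, which is bounded. We omit Step 2. Step 3 uses only that $a$ is Lipschitz and that $\int|R|\,d\gamma\to0$, so it gives $\bar A_\mu=a$.

Now $K$ is a bounded Borel matrix field. Lemma \ref{l:rough} applies to $\langle a,Y\rangle$ for $Y\in\cfields$. The gradients of the functions $x\mapsto\langle a(sx),x\rangle$ are bounded by $C(1+|x|)$ uniformly in $s\in[0,1]$. By dominated convergence, $p_r$ may thus be differentiated under the integral sign at every point, and Lemma \ref{l:rough} applies to it too. Finally $s\mapsto s\,a(sx)$ is Lipschitz on $[0,1]$, so it is the integral of its derivative and Equation \ref{e:homotopy} holds. The three proofs now apply word for word, with Lemma \ref{l:rough} in place of Lemma \ref{l:linear}.
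\end{proof}

\subsection{Discussion}

Proposition \ref{p:structure} combines two separate effects. The field $a$ is affine because the remainder is measured in $L^2$, and this restriction disappears under Definition \ref{d:weak}. The field $\bar A_\mu$ is independent of $\mu$ because the first-order term $B_\mu(x)(y-x)$ involves only the displacement of the mass at $x$. It is this second effect which makes Green's formula elementary.

The second derivative of a general function on $\M$ also has a nonlocal term, recording the displacement of the rest of the mass, cf. \cite{blpr}, \cite{gm}. For example, the differential of $\frac12|\int z\,d\mu(z)|^2$ is represented by the constant field $\bar A_\mu=\int z\,d\mu(z)$. Here $a(x)=x$, which differs from $\bar A_\mu$ unless $\mu$ is a Dirac measure. Such forms lie outside the hypotheses both of \cite{gkp} Theorem 5.32 and of Theorem \ref{t:weak}, and we make no claim about them.

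\end{document}
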